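\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{q}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}{|\cdot|}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
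\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathsf{I}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Relative Langlands duality of induced quadric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we construct singular relative Langlands dual pairs for $\GSpin_{2n}$ and $\GSO_{2n}$ by inducing quadric cones. We prove the period identities in both directions, with exact constants, for residual forms and Eisenstein series as well as for cusp forms. The case $n=3$ is the Bump--Friedberg--Ginzburg integral. There our result corrects a theorem of Cauchi, Chen and Gutierrez Terradillos, and removes its cuspidality and temperedness hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
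\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over the function field of a curve of discriminant $\Delta$, and let $\check G$ be its Langlands dual. Ben-Zvi--Sakellaridis--Venkatesh \cite{BZSV} attach two numerical invariants to a $G$-space $X$. The \emph{automorphic period} $P_X(f)$ is the integral of an automorphic form $f$ against a theta series. The \emph{spectral period} $L_X(\varphi)$ is a sum of $L$-values over the fixed points of a $G$-valued parameter $\varphi$. Duality between $(G,X)$ and $(\check G,\check X)$ predicts that
\begin{equation}\label{eq:duality}
P_X(f)=\Delta^{a/4}L_{\check X}(\varphi_f)\quad\text{and}\quad P_{\check X}(f')=\Delta^{a'/4}L_X(\varphi_{f'})
\end{equation}
for normalized unramified eigenforms $f$ on $G$ and $f'$ on $\check G$. For smooth spaces one expects $a=a'=0$. Chen and Venkatesh \cite{CV} extended the picture to singular spaces. They allow nonzero \emph{discrepancies} $a,a'$, and they test \eqref{eq:duality} only on tempered cusp forms. This is called \emph{weak numerical duality}.

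\subsection{The Bump--Friedberg--Ginzburg integral}
The integral of \cite{BFG} on $\GSO_6$ pairs a cusp form with an Eisenstein series on $\SO_5$, and it unfolds to the Shalika period. Cauchi, Chen and Gutierrez Terradillos \cite{CCG} recognized it as the period of an induced quadric cone, and observed that the same cone accounts for its value. Their main theorem asserts a weak numerical duality, with discrepancy $-5$, between such an induced cone for $\GSpin_6$ and a $\mu_2$-quotient of one for $\GSO_6$. Their argument passes through the exceptional isogeny with $\GL_4$, and it uses cuspidality at each unfolding.

\begin{q}\label{question}
Does this example belong to a family of dual pairs of unbounded rank? Does the duality persist outside the tempered cuspidal spectrum?
\end{q}

\subsection{Main results}
We answer both parts of Question \ref{question} affirmatively. Let $G$ be one of
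\[
\GSpin_{2n},\qquad \SO_{2n}\times\Gm,\qquad \GSO_{2n}.
\]
Langlands duality reverses this list. Let $Y_k$ be the cone of isotropic vectors in dimension $2k+1$. Let $X_k$ be its Whittaker induction to $G$ along the nilpotent orbit $(2n-2k-1,1^{2k+1})$. For $k=n-1$ this is ordinary induction.

\begin{mainthm}\label{thmA}
Let $k,m\ge2$ with $k+m=n+1$. Let $f$ be a normalized unramified Hecke eigenform on $G$ with regular parameter. If $k\ge3$, assume that a twist of $f$ occurs in the spectral decomposition of $L^2$, discretely or continuously. Then
\[
P_{X_k}(f)=\Delta^{1/4}L_{X_m}(\varphi_f).
\]
In particular $(G,X_k)$ and $(\check G,X_m)$ are weakly numerically dual, with discrepancy $1$ in both directions.
\end{mainthm}

The terms are defined in \S\ref{sec:periods}, and the precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:weak}. For $k=2$ the normalization is Whittaker normalization, and regularity says that the spectral period makes sense: there are finitely many fixed points, and no factor of the $L$-values has a pole. So for $n=3$ both identities hold for \emph{every} Whittaker normalized eigenform with regular parameter, cuspidal or not and tempered or not. For $k\ge3$ both sides vanish on tempered forms. The content then lies in the nontempered spectrum; see Proposition \ref{prop:nonzero}.

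For $n=3$, Theorem \ref{thmA} disagrees with \cite[Theorem 6.1]{CCG} in two ways. The discrepancy is $1$ rather than $-5$, and the dual space is a variety rather than a stack. In \S\ref{sec:discrepancy} we locate both differences, and we show by an example that the identity of \cite{CCG} on $\GSpin_6$ fails for every choice of discrepancy.

Theorem \ref{thmA} comes from an identity between theta series, which involves no test form and hence no hypothesis. Let $M_k$ be the smooth space obtained by inducing a point instead of $Y_k$. Let $\theta_{X_k}(\chi)$ be the Mellin transform of $\theta_{X_k}$ along $\Gm$.

\begin{mainthm}\label{thmB}
Let $1\le k\le n-1$ and $m=n+1-k$. As functions on $[\SO_{2n}]$,
\begin{align*}
\theta_{X_k}(\chi)={}&\chi(\partial^{1/2-m})\sum_{D\ge0}\chi(\varpi^D)\,q^{-\deg D/2}\,T_D\theta_{M_{k-1}}\\
&+\Delta^{1-n}\Lambda(k-\tfrac12,\chi)\Eis\big(\chi\nm^{1/2},\theta'_{M_{k-1}}\big).
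\end{align*}
Here $T_D$ is the Hecke operator \eqref{eq:TD} attached to the coordinate ring of $Y_m$, and the Eisenstein series \eqref{eq:Eis} is induced from the theta series $\theta'_{M_{k-1}}$ on $\SO_{2n-2}$.
\end{mainthm}

We do not prove a sheaf-theoretic duality. For irregular parameters we obtain only Theorem \ref{thmB} and the relative formula of Theorem \ref{thm:ratio}.

\subsection{Difficulties and new tools}

\subsubsection{Unfolding without cuspidality}
The periods $P_{M_k}$ were related to theta lifts by Ginzburg--Rallis--Soudry \cite{GRS}. Gan and Wang \cite{GW} identified $M_k$ and $M_{n-k}$ as a smooth dual pair, and treated the periods of cuspidal theta lifts. On cusp forms, $P_{X_k}$ is a Rankin--Selberg integral of the type studied in \cite{GPSR}; see also \cite{HK} for $k=1$. These works suggest the pairing of $X_k$ with $X_{n+1-k}$. But the forms that detect $X_k$ for $k\ge3$ are nontempered, and the degenerate terms of the unfolding cannot be discarded. We therefore unfold the theta series itself. We realize it as a Fourier coefficient of the theta kernel for $\SO_{2n}\times\Sp_{2m}$ and use the classical exchange of roots. The only spherical function needed is then the usual Whittaker function.

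\subsubsection{Divergent periods}
We regularize periods by Hecke operators, in the spirit of Kudla--Rallis \cite{KR}. Our operators involve several places and are chosen using global parameters. This gives the exact range of parameters for $k=2$. The estimates come from a form of Rallis's tower property \cite{Ra2}. To evaluate $P_{M_k}$ we use a version of Zagier's Rankin--Selberg method \cite{Za} inside a Hecke module. Other periods have been extended beyond cusp forms, by different means, in \cite{LX,Li}.

\subsection{Notation and conventions}

\subsubsection{Curves}
Let $\Sigma$ be a smooth projective geometrically connected curve over $\mathbf F_q$, with $q$ odd. Write $F$, $\A$, $\oo$ for its function field, adeles and integral adeles. As in \cite{CV}, fix a character $\psi$ of $F\backslash\A$ and an idele $\partial^{1/2}$ such that $\psi$ has conductor $\partial^{-1}\oo$. Put $\Delta=|\partial|^{-1}$. For a divisor $D$, let $\varpi^D$ be an idele with divisor $D$. The letter $\Phi$ denotes the characteristic function of the integral vectors in an adelic vector space.

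An element $b\in\GL_r(\A)$ defines a vector bundle with lattice $b\oo^r$ and degree $\log_q|\det b|$. All Hecke characters are unramified, so they are functions of line bundles. We put $\chi_s=\chi\nm^s$.

\subsubsection{Measures}
For $G$ reductive, $[G]=G(F)\backslash G(\A)/G(\oo)$, and $G(\oo)$ has volume $1$. For $U$ unipotent, $[U]=U(F)\backslash U(\A)$ has volume $1$. Thus $\vol(b\oo)=|b|\Delta^{-1/2}$ for $b\in\A^\times$. The upper unipotent subgroup of $\GL_r$ is $Z_r$, with character $\psi(u)=\psi(\sum u_{i,i+1})$.

\subsubsection{Parameters}
A \emph{representation} is a semisimple $\ell$-adic representation of the unramified Weil group of $\Sigma$. We identify $\overline{\mathbf Q}_\ell$ with $\C$. An \emph{eigenform} is a Hecke eigenfunction on $[G]$. It has a semisimple parameter, by \cite{VL} applied to its cuspidal support. For $\SO_{2n}$ we view the parameter as a self-dual representation of dimension $2n$. Put
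\[
[2j-1]=\bigoplus_{|i|<j}\nm^i,\qquad
\Lambda(s,\sigma)=\det\sigma(\partial^{-1/2})\,\Delta^{(2s-1)\dim\sigma/4}L(s,\sigma),\qquad \xi(s)=\Lambda(s,\one).
\]
The functional equation reads $\Lambda(s,\sigma)=\Lambda(1-s,\sigma^\vee)$.

\subsubsection{Hecke operators}
Let $\cH_N=\bigotimes_v\C[\GL_N]^{\GL_N}$. An element $T\in\cH_N$ is a function of a family $(A_v)$ of conjugacy classes. Evaluating at Frobenius elements gives a value $T(\varphi)$ on each $N$-dimensional representation $\varphi$. By the Satake isomorphism, $\cH_{2n}$ acts on functions on $[\SO_{2n}]$, and $\cH_{2r+1}$ on functions on $[\Sp_{2r}]$. For a representation $\rho$, define $T^\rho\in\cH_{N-\dim\rho}$ by $T^\rho(A)=T(A\oplus\rho)$. The map $T\mapsto T^\rho$ is surjective.

\section{Periods and duality}\label{sec:periods}

\subsection{The spaces}
Let $V$ have basis $e_{\pm1},\dots,e_{\pm n}$ and quadratic form $Q=\sum_{i>0}x_ix_{-i}$. Put $G_n=\SO(V)$ and $w=e_n+e_{-n}$. For $0\le k\le n-1$ and $r=n-k$ we use the following objects.
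\begin{itemize}
\item $V_k$ is the orthogonal complement of $e_{\pm1},\dots,e_{\pm(r-1)},w$. It has dimension $2k+1$. We put $H_k=\SO(V_k)$ and $Y_k=\{y\in V_k:Q(y)=0\}$.
\item $U_k$ is the unipotent radical of the stabilizer of the flag spanned by $e_1,\dots,e_{r-1}$.
\item Let $x^0=(e_1,\dots,e_{r-1},w)\in V^r$. The rule $ux^0=x^0p(u)$ defines a homomorphism $p:U_k\to Z_r$, and $\psi_k=\psi\circ p$.
\item The cocharacter $\lambda_k$ has weight $\pm2(r-i)$ on $e_{\pm i}$ for $i<r$, and weight $0$ on the other basis vectors. We put $a_k=\lambda_k(\partial^{-1/2})$.
\item $d_k=\sum_{i=1}^{r-1}(2r-2i-1)(2n-2i)$. This is the weight of $\lambda_k$ on $\det\operatorname{Lie}U_k$, minus $\dim U_k$.
\end{itemize}
The smooth space is $M_k=(H_kU_k\backslash G_n,\psi_k)$. There are isogenies
\[
\GSpin_{2n}\longrightarrow G_n\times\Gm\longrightarrow\GSO_{2n},\qquad g\mapsto(\bar g,\nu(g)),\quad (g,t)\mapsto tg,
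\]
where $\nu$ is the spinor norm. Let $\widetilde H_k\subset G$ be $\GSpin_{2k+1}$ in the first group and $H_k\times\Gm$ in the other two. It acts on $Y_k$ through $H_k\times\Gm$, with $\Gm$ acting by scaling. The singular space is
\[
X_k=\big(Y_k\times^{\widetilde H_kU_k}G,\ \psi_k\big),
\]
graded by $\lambda_k$ and by scaling on $Y_k$. The cone has dimension $2k$, and its $H_k$-invariant volume form has weight $2k-1$ under scaling.

For $n=3$, the $\GSpin_6$-space $X_2$ is the space $X$ of \cite{CCG}. Their stack $\check X$ is the quotient of the $\GSO_6$-space $X_2$ by $\mu_2$, acting by signs on the cone.

\subsection{Automorphic periods}
For a function $f$ on $[G_n]$, define a function on $[H_k]$ by
\[
f^{(k)}(h)=\Delta^{-d_k/4}\int_{[U_k]}f(uha_k)\psi_k(u)\,du .
\]
For $\beta\in\A^\times$ put $\Theta_\beta(h)=\sum_{y\in Y_k(F)}\Phi(\beta h^{-1}y)$. With the normalizations of \cite{CV,CCG}, which omit the vertex of the cone, the periods are
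\begin{align*}
P_{M_k}(f)&=\Delta^{-\dim H_k/4}\int_{[H_k]}f^{(k)}(h)\,dh,\\
P_{X_k}(f\boxtimes\chi)&=\Delta^{-\dim H_k/4}\int_{[H_k\times\Gm]}f^{(k)}(h)\,\chi(t)|t|^{k-1/2}\big(\Theta_{t\partial^{1/2}}(h)-1\big)\,dh\,dt .
\end{align*}
Whittaker normalization means $P_{M_0}(f)=1$. For $n=3$, $P_{M_1}$ is the Shalika period of \cite{CCG}.

Given a function $\phi$ on $[H_k]$, let $\widetilde\phi$ equal $\psi_k(u)\phi(h)$ on $uha_kG_n(\oo)$, and vanish off the union of these sets. Put
\[
\I_k\phi(g)=\sum_{\gamma\in H_kU_k(F)\backslash G_n(F)}\widetilde\phi(\gamma g).
\]
The sum is finite, because $H_kU_k\backslash G_n$ is quasi-affine. The group $a_kU_k(\oo)a_k^{-1}$ has volume $\Delta^{d_k/2}$. Hence the two periods are the integrals of $f$ against
\begin{equation}\label{eq:kernels}
\theta_{M_k}=c_k\I_k1,\qquad
\theta_{X_k}(\chi)=c_k\int_{[\Gm]}\chi(t)|t|^{k-1/2}\,\I_k(\Theta_{t\partial^{1/2}}-1)\,dt,
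\end{equation}
where $c_k=\Delta^{(d_k-\dim H_k)/4}$. A prime will mark the corresponding objects for $G_{n-1}$. From $\dim H_k=k(2k+1)$ one computes, for $k\ge1$,
\begin{equation}\label{eq:constants}
c_{k-1}=\Delta^{r^2/2+(r+1/2)(k-1/2)}c_k,\qquad c_k=\Delta^{r^2/2+3/4-n}c'_{k-1}.
\end{equation}

Each value of $\theta_{X_k}(\chi_s)$ lies in $\C((q^{-s}))$. \emph{Every identity involving $\chi$ is to be read with $\chi_s$ in its place, as an identity of Laurent series.} The periods will turn out to be rational in $q^{-s}$, so they can be specialized away from their poles.

\subsection{Regularization}
Let $f$ be an eigenform on $G_n$ with parameter $\varphi$. Let $\cS_f$ be the space of functions $\theta$ on $[G_n]$ such that
\[
\int_{G_n(F)\backslash G_n(\A)}|\theta(g)f(gg_0)|\,dg<\infty\quad\text{for all }g_0\in G_n(\A).
\]
This space is stable under $\cH_{2n}$. On it the pairing $\langle\theta,f\rangle=\int\theta f$ satisfies $\langle T\theta,f\rangle=T(\varphi)\langle\theta,f\rangle$, since $\varphi$ is self-dual.

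\begin{defn}
We say that $P_{M_k}(f)$ is \emph{defined} if $T\theta_{M_k}\in\cS_f$ for some $T\in\cH_{2n}$ with $T(\varphi)\ne0$. We then put $P_{M_k}(f)=T(\varphi)^{-1}\langle T\theta_{M_k},f\rangle$. The period $P_{X_k}(f\boxtimes\chi_s)\in\C((q^{-s}))$ is defined in the same way, with $T\in\cH_{2n}[q^{\pm s}]$ and the pairing taken coefficientwise.
\end{defn}

The values do not depend on $T$, since $\cH_{2n}$ is commutative. A cusp form has finite support. In that case one may take $T=1$ and recover the usual periods.

View a point of $[G_n]$ as an orthogonal bundle $E$. Let $\mu_1\ge\dots\ge\mu_n\ge0$ be the $n$ largest Harder--Narasimhan slopes of the underlying vector bundle, with multiplicity. Put $\varrho(E)=\sum(n-i)\mu_i$. By Riemann--Roch, $h^0(E)=\sum\mu_i+O(1)$. By reduction theory \cite{Ha}, only finitely many $E$ have $\mu_1\le C$, and the bundles with given slopes have total measure $O(q^{-2\varrho(E)})$.

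We say that $f$ has \emph{$L^2$-growth} if $|f(E)|\ll_\epsilon q^{\varrho(E)+\epsilon\mu_1}$ for every $\epsilon>0$. Square-integrable forms have $L^2$-growth, and so do the Eisenstein series induced from them on the unitary axis. A square-integrable form satisfies the bound with some $\epsilon<0$. These are the usual estimates in terms of exponents \cite[I.4.1, I.4.11]{MW}. Translation by $g_0$ changes slopes by a bounded amount. Therefore
\begin{equation}\label{eq:inS}
f\text{ has $L^2$-growth and }|\theta(E)|\ll q^{\varrho(E)-\mu_1}\quad\Longrightarrow\quad\theta\in\cS_f .
\end{equation}
If $f$ is square-integrable, the bound $|\theta(E)|\ll q^{\varrho(E)}$ suffices.

\subsection{Similitude groups}\label{sec:similitude}
We attach to an eigenform $f$ on $G$ finitely many eigenforms on $G_n\times\Gm$, called its \emph{components}. For $G=G_n\times\Gm$ the only component is $f$. For $G=\GSO_{2n}$ it is the pullback of $f$, whose period is given by the same integral as that of $f$.

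Let $G=\GSpin_{2n}$, and let $\omega$ be the character by which the central $\Gm$ acts on $f$. For each $\chi$ with $\chi^2=\omega$, the form $f_\chi=f\cdot(\chi^{-1}\circ\nu)$ descends to $G_n$. Its parameter is $(\mathrm{std}\circ\varphi_f)\otimes\chi^{-1}$. The components of $f$ are the forms $f_\chi\boxtimes\chi$. The cokernel of squaring on $\operatorname{Pic}(\Sigma)$ is twice as large as its kernel, so for finitely supported $\phi$,
\[
\int_{[\Gm]}\omega(t)\phi(t^2)\,dt=\frac12\sum_{\chi^2=\omega}\int_{[\Gm]}\chi(t)\phi(t)\,dt .
\]
The period of $f$ is an integral over $[\GSpin_{2k+1}]$. Integrating first over the center gives
\begin{equation}\label{eq:gspin}
P_{X_k}(f)=\frac12\sum_{\chi^2=\omega}P_{X_k}(f_\chi\boxtimes\chi).
\end{equation}
This is an identity for cusp forms, and it defines the regularized period in general.

\subsection{Spectral periods}
Let $k,m\ge2$ with $k+m=n+1$, and put $j=k-1=n-m$.

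\begin{defn}\label{def:spectral}
Let $(\varphi,\chi)$ be a parameter valued in $G_n\times\Gm$. If $\varphi$ does not contain $[2j-1]$, we call it \emph{regular} and put $L_{X_m}(\varphi,\chi)=0$. If $\varphi=\sigma\oplus[2j-1]$, we call it \emph{regular} when $\sigma$ contains none of $\one$, $\nm^{j-1}$, $\nm^j$, and we then put
\begin{equation}\label{eq:spectral}
L_{X_m}(\varphi,\chi)=2\,\Lambda(j,\sigma)\prod_{i=1}^{j-1}\xi(2i)\cdot\frac{\Lambda(\frac12,\sigma\otimes\chi)}{\Lambda(1,\chi^2)} .
\end{equation}
For a $\GSpin_{2n}$-valued parameter we use its image in $G_n\times\Gm$. For a $\GSO_{2n}$-valued parameter we require all its lifts to $G_n\times\Gm$ to be regular, and we take half the sum over the lifts.
\end{defn}

\begin{lem}
For $m=n-1$ this is the spectral period of \cite{CV} and \cite[Definition 2.6]{CCG}.
\end{lem}

\begin{proof}
For $G_n\times\Gm$ and $\GSpin_{2n}$, the space $X_{n-1}$ consists of the orthogonal pairs $(x,y)$ with $Q(x)=1$ and $Q(y)=0$. It has dimension $4n-3$, and its volume form has weight $2n-3$. The definition cited is therefore $\chi(\partial^{-1/2})^{2n-3}\Delta^{-n/2}$ times a sum over fixed points. Each fixed point contributes the Euler product of the graded traces of Frobenius on its completed local ring.

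After a generic twist of $\chi$, the fixed points are the pairs $(x,0)$ with $x$ an invariant unit vector. There are none, two, or infinitely many, according as $\one$ occurs in $\varphi$ zero times, once, or more often. In the second case each contributes $L(0,\sigma)L(\frac12,\sigma\otimes\chi)/L(1,\chi^2)$. This gives \eqref{eq:spectral}, since $\Lambda(0,\sigma)=\Lambda(1,\sigma)$. For $\GSO_{2n}$ one divides the space by the free involution $x\mapsto-x$. A fixed point then comes from exactly one lift, and from two fixed points of that lift.
\end{proof}

For $m<n-1$ the space $X_m$ carries a Whittaker twist, a case left aside in \cite{CCG}. Formula \eqref{eq:spectral} then follows the nontempered recipe of \cite[\S14]{BZSV}; compare \cite{GW,MWZ}. Let $e$ be the nilpotent element defining $M_m$. Then $\mathfrak g^e/\mathfrak h_m$ consists of $\sigma$ in weight $2j-2$ and trivial lines in weights $2,6,\dots,4j-6$, where $\mathfrak g=\mathfrak{so}_{2n}$. A piece of weight $i$ contributes its $L$-value at $1+i/2$. The last factor in \eqref{eq:spectral} is the spectral period of the cone $Y_m$.

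Nontempered forms cannot in general be Whittaker normalized. As in \cite{MWZ}, we use the Fourier coefficient attached to the orbit dual to that of $e$.

\begin{defn}\label{def:normalized}
An eigenform $f$ on $G_n$ is \emph{normalized} if $f^{(j-1)}$ has mean $1$, in the sense that
\[
P_{M_{j-1}}(f)=\Delta^{-\dim H_{j-1}/4}\vol[H_{j-1}].
\]
An eigenform on $G$ is normalized if this holds for each component whose parameter contains $[2j-1]$.
\end{defn}

For $k=2$, every Whittaker normalized form on $G$ is normalized.

\section{Automorphic preliminaries}

\subsection{Separating parameters}

\begin{lem}\label{lem:separate}
Let $\varphi$ be an $N$-dimensional representation.
\begin{enumerate}
\item[(a)] If $T\in\cH_N$ vanishes on all representations, it kills every function on $[\SO_{2n}]$ when $N=2n$, and every function on $[\Sp_{2r}]$ when $N=2r+1$.
\item[(b)] If $\varphi$ does not contain $\rho$, some $T\in\cH_N$ with $T(\varphi)=1$ vanishes on all representations containing $\rho$.
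\item[(c)] Suppose $\varphi$ does not contain $\nm^{z_0}\oplus\nm^{-z_0}$. Then there is $R(z)\in\cH_N[q^{\pm z}]$ with $R(z_0)(\varphi)=1$ such that, for each $z$, $R(z)$ vanishes on all representations containing $\nm^z\oplus\nm^{-z}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Cuspidal eigenforms on Levi subgroups have parameters \cite{VL}. Hence $T$ kills all pseudo-Eisenstein series built from cuspidal data, including the cusp forms. These span a dense subspace of $L^2$ \cite[II.1.12]{MW}, so $T$ kills $L^2$. Each value of $T\phi$ depends on finitely many values of $\phi$, so $T$ kills every function.

(b) By \cite{LL} and \cite{Ha}, there are finitely many irreducible representations of each dimension, up to twists by $t^{\deg}$ with $t\in\C^\times$. So the representations containing $\rho$ form finitely many families $\rho\oplus\bigoplus_i\rho_i\otimes t_i^{\deg}$. Evaluation on one family is a homomorphism $\cH_N\to\C[t_i^{\pm1}]$. It is integral, because the eigenvalues of a Frobenius element and of its inverse satisfy their characteristic polynomials.

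Suppose its kernel vanished at $\varphi$. By lying over, some member of the family would have the same Frobenius characteristic polynomials as $\varphi$, and so would equal $\varphi$. This is excluded. Thus the kernel contains an element with value $1$ at $\varphi$. Take the product of these elements over the families.

(c) Apply the same argument to $\cH_N[q^{\pm z}]\to\C[q^{\pm z},t_i^{\pm1}]$.
\end{proof}

For a character $\eta$ and a function $\phi$ on $[G_{n-1}]$, put
\begin{equation}\label{eq:Eis}
\Eis(\eta,\phi)(E)=\sum_{\cL\subset E}\eta(\cL)\,q^{(n-1)\deg\cL}\,\phi(\cL^\perp/\cL),
\end{equation}
where $\cL$ runs over isotropic line subbundles. For $\eta=\chi_s$ this is a Laurent series in $q^{-s}$. Compatibility of the Satake isomorphism with parabolic induction gives
\begin{equation}\label{eq:EisHecke}
T\Eis(\eta,\phi)=\Eis(\eta,T^{\eta\oplus\eta^{-1}}\phi).
\end{equation}

\subsection{Whittaker coefficients of the theta kernel}
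For $r\ge1$, $g\in G_n(\A)$ and $b\in\GL_r(\A)$, put
\[
\cN_r(g,b)=\sum_x\Phi(g^{-1}xb),\qquad W_r(g,b)=\int_{[Z_r]}\cN_r(g,ub)\psi(u)\,du .
\]
Here $x$ runs over the elements of $V(F)^r=\operatorname{Hom}(F^r,V(F))$ on which $Q$ has Gram matrix $\diag(0,\dots,0,1)$. The function $\cN_r(g,\cdot)$ is left invariant under rational matrices with last row $(0,\dots,0,1)$. Put
\[
\delta_r=\diag(b_1,\dots,b_r),\quad b_i=\partial^{\,i-r},\qquad \kappa_r=\prod_{1\le i<l\le r}\Delta^{l-i-1/2}.
\]
Thus $\kappa_{r+1}=\Delta^{r^2/2}\kappa_r$. The next lemma is the unramified form of a standard computation \cite{GRS,GW,LaLy}. We include it for the sake of the constant.

\begin{lem}\label{lem:whittaker}
If $r>n$ then $W_r=0$. If $r=n-k$ with $k\ge0$, then $W_r(\cdot,\delta_r)=\kappa_r\I_k1$.
\end{lem}

\begin{proof}
Suppose $x$ is not injective. Its kernel contains a vector $c$ whose last nonzero entry is $c_i=1$, and $i<r$ because of the Gram matrix. Adding multiples of $c$ to column $i+1$ of the identity gives a subgroup of $Z_r$ which fixes $x$, and on which $\psi$ is nontrivial. So the $Z_r(F)$-orbit of $x$ contributes zero. If $r>n$, no $x$ is injective.

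Let $r\le n$. By Witt's theorem, $G_n(F)$ is transitive on the injective $x$. The stabilizer of the free orbit $x^0Z_r(F)$ is $H_kU_k(F)$. Hence
\[
W_r(g,\delta_r)=\sum_{\gamma\in H_kU_k(F)\backslash G_n(F)}\Omega(\gamma g),\qquad \Omega(g)=\int_{Z_r(\A)}\Phi(g^{-1}x^0u\delta_r)\psi(u)\,du .
\]
The function $\Omega$ transforms by $\psi_k$ under $U_k(\A)$. By the Iwasawa decomposition we may take $g=(t_1,\dots,t_{r-1},g')$ in the Levi subgroup $\Gm^{r-1}\times\SO_{2k+2}$. Then $g^{-1}x^0u\delta_r$ is integral exactly when
\[
b_i/t_i\in\oo\ \ (i<r),\qquad u_{il}\in t_ib_l^{-1}\oo\ \ (i<l),\qquad g'^{-1}w\text{ is integral}.
\]
The integral of $\psi$ over these $u$ vanishes unless $t_i/b_{i+1}\in\partial^{-1}\oo$, that is, $t_i/b_i\in\oo$. So $t_i\in b_i\oo^\times$, and the integral is then $\kappa_r$. Finally, $\SO_{2k+2}(\oo)$ is transitive on integral vectors of norm $1$. So the last condition says that $g'\in H_k(\A)\SO_{2k+2}(\oo)$. Thus $\Omega=\kappa_r\widetilde1$.
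\end{proof}

Consider the theta kernel on $[G_n]\times[\Sp_{2r}]$ attached to the spherical vector $x\mapsto\Phi(\partial^{1/2}x)$ of the Weil representation. In the Schr\"odinger model, the Siegel unipotent radical acts through the Gram matrix, and $b\in\GL_r$ acts by translation times $|\det b|^n$. So the Whittaker coefficient of the kernel at $\partial^{-1/2}b$ is $\Delta^{nr/2}|\det b|^nW_r(\cdot,b)$. The point $\partial^{-1/2}\delta_r=e^{2\check\rho}(\partial^{-1/2})$ is the base point for unramified Whittaker functions on $\Sp_{2r}$.

For $S\in\cH_{2r+1}$, apply $S$ to the kernel, take the Whittaker coefficient at the base point, and divide by $\Delta^{nr/2}$. Call the resulting function $\cW_n(S)$. By the Iwasawa decomposition,
\begin{equation}\label{eq:Wfinite}
\cW_n(S)=\sum_b\alpha_b|\det b|^nW_r(\cdot,b),
\end{equation}
where the finite set of $b$ and the scalars $\alpha_b$ depend on $S$ but not on $n$. For $r\le n$, Lemma \ref{lem:whittaker} shows that $\cW_n(1)$ is a nonzero multiple of $\theta_{M_{n-r}}$.

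We use two known results. The first is Rallis's commutation relation \cite{Ra}; see \cite[Chapter 5]{MVW} or \cite{Ly} for positive characteristic. If $j=n-r\ge1$, then $T\in\cH_{2n}$ acts on the kernel as $T^{[2j-1]}\in\cH_{2r+1}$ does. If $n=r$, then $S\in\cH_{2r+1}$ acts as $S^{\one}\in\cH_{2n}$ does. Hence
\begin{equation}\label{eq:rallis}
T\,\cW_n(1)=\cW_n(T^{[2j-1]})\quad(j\ge1),\qquad \cW_r(S)=S^{\one}\,\cW_r(1).
\end{equation}

The second is the Casselman--Shalika formula \cite{CS}, in its form for arbitrary unramified Whittaker functions $W$ \cite[\S5]{FGKV}. The value of $W$ at the translate of the base point by $\varpi_v^\lambda$ is zero unless $\lambda$ is dominant. In that case it is $q_v^{-\langle\lambda,\rho\rangle}$ times the value at the base point of $S_\lambda W$, where $S_\lambda$ is the character of highest weight $\lambda$ and $\rho$ is the half sum of positive roots.

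Apply this to $\Sp_{2m}$, where $m=n+1-k$ and $1\le k\le n-1$. The representation of $\SO_{2m+1}$ with highest weight $(d,0,\dots,0)$ is the degree $d$ part of $\C[Y_m]$. Accordingly, define $T_D\in\cH_{2n}$ for effective divisors $D$, multiplicatively over the places, by
\begin{equation}\label{eq:TD}
\sum_{d\ge0}T_{dv}X^d=\frac{(1-X^2)\prod_{|i|<k}(1-q_v^iX)}{(1-q_v^{k-1}X)(1-q_v^{1-k}X)\det(1-XA_v)} .
\end{equation}
Put $T_D=0$ if $D$ is not effective. Under \eqref{eq:rallis}, this series corresponds to the character $(1-X^2)/\det(1-XA_v)$ of $\C[Y_m]$. Since $n-m=k-1$, we obtain
\begin{equation}\label{eq:CS}
W_m\big(\cdot,\diag(\partial^{1-m}\varpi^D,\delta_{m-1})\big)=\kappa_m\,q^{(k-1)\deg D}\,T_D\I_{k-1}1 .
\end{equation}

\subsection{Growth of the smooth theta series}

\begin{prop}\label{prop:growth}
Let $0\le j\le n-1$ and $T\in\cH_{2n}$.
\begin{enumerate}
\item[(a)] We have $|T\theta_{M_j}(E)|\ll q^{(n-j)h^0(E)}$, and $\mu_{j+1}$ is bounded on the support of $T\theta_{M_j}$.
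\item[(b)] If $j\ge1$ and $T$ vanishes on all representations containing $\one\oplus\one$, then $\mu_j$ is bounded on the support.
\item[(c)] If $j\ge1$ and $T$ vanishes on all representations containing $[2j-1]$, then $T\theta_{M_j}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=n-j$ and let $S\in\cH_{2r+1}$. By \eqref{eq:Wfinite}, $\cW_n(S)(E)$ is a finite combination of terms $q^{n\deg\cF}\cN(\cF,E)$, with coefficients independent of $n$. Here $\cF$ is a rank $r$ bundle with a quadratic form on its generic fiber, and $\cN(\cF,E)$ counts the maps $\cF\to E$ that respect the forms.

Let $E_+\subset E$ be an isotropic subbundle of rank $i$, all of whose slopes exceed a large constant $C$ depending on $S$. Put $E'=E_+^\perp/E_+$. Then $\operatorname{Hom}(\cF,E_+^\vee)=0$, so every map $\cF\to E$ lands in $E_+^\perp$. Also $H^1(\cF^\vee\otimes E_+)=0$, so every map $\cF\to E'$ has exactly $q^{rh^0(E_+)-i\deg\cF}$ lifts to $E_+^\perp$. Therefore
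\begin{equation}\label{eq:tower}
\cW_n(S)(E)=q^{rh^0(E_+)}\,\cW_{n-i}(S)(E').
\end{equation}

Take for $E_+$ the Harder--Narasimhan piece with slopes $>C$. It is isotropic because $\operatorname{Hom}(E_+,E_+^\vee)=0$, and $E'$ then lies in a finite set. By Lemma \ref{lem:whittaker}, the right side of \eqref{eq:tower} vanishes if $i>j$. With $S=T^{[2j-1]}$ this proves (a) for $j\ge1$. With $S=1$ it shows that $\theta_{M_0}$ has finite support, which gives (a) for $j=0$.

In case (b), $S^{\one}$ vanishes on all representations. So $\cW_r(S)=0$ by \eqref{eq:rallis} and Lemma \ref{lem:separate}(a), and $i=j$ is excluded too. In case (c), $S$ itself vanishes on all representations, so it kills the theta kernel.
\end{proof}

\begin{cor}\label{cor:defined}
Let $f$ be an eigenform on $G_n$ with parameter $\varphi$. If $j\ge1$ and $\varphi$ does not contain $[2j-1]$, then $P_{M_j}(f)$ is defined and zero. The period is also defined in each of the following cases:
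\begin{itemize}
\item $j=0$;
\item $j=1$, and either $\varphi$ does not contain $\one\oplus\one$ or $f$ is square-integrable;
\item $j\ge2$ and $f$ has $L^2$-growth.
\end{itemize}
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{prop:growth}(c) and Lemma \ref{lem:separate}(b). The function $\theta_{M_0}$ has finite support. If $\varphi$ does not contain $\one\oplus\one$, so has $T\theta_{M_1}$ for a suitable $T$ with $T(\varphi)=1$. For $j\ge1$, part (a) gives $|\theta_{M_j}(E)|\ll q^{\varrho(E)-(j-1)\mu_1}$. The remaining cases follow from \eqref{eq:inS} and the sentence after it.
\end{proof}

\begin{lem}\label{lem:Eisbound}
Let $2\le k\le n-1$ and $r=n-k$. Let $\phi=T\theta'_{M_{k-1}}$, where $T\in\cH_{2n-2}$ vanishes on all representations containing $\one\oplus\one$. Then for every $C$,
\[
\sum_{\cL\subset E,\ \deg\cL\ge-C}q^{r\deg\cL}\,|\phi(\cL^\perp/\cL)|\ll q^{\varrho(E)-\mu_1(E)} .
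\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:growth}(b) we may enlarge $C$ so that $C>0$ and $\mu_{k-1}\le C$ on the support of $\phi$. Let $E_+$ be the piece of $E$ with slopes $>C$. Suppose that $\cL$ contributes, and put $E'=\cL^\perp/\cL$. The map $E_+\to E/\cL^\perp=\cL^{-1}$ is zero. The image of $E_+$ in $E'$ has slopes $>C$, so it has rank at most $k-2$. Hence $E_+$ has rank at most $k-1$, and $h^0(E)=\sum_{i<k}\mu_i+O(1)$.

The long exact sequence gives $\deg\cL+h^0(E')\le h^0(E)+O(1)$. So each term is $O(q^{rh^0(E)})$, by Proposition \ref{prop:growth}(a). There are $O(q^{h^0(E)})$ terms, since one fixed line bundle maps nontrivially to every $\cL$ of degree $\ge-C$. If $k\ge3$ we are done, because $(r+1)\sum_{i<k}\mu_i\le\varrho(E)-\mu_1$.

Let $k=2$. Outside a finite set of $E$ we have $E_+\ne0$. Its image in $E'$ is zero, so $\cL=E_+$ and there is at most one term. We conclude from $r\mu_1\le\varrho(E)-\mu_1$.
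\end{proof}

\section{The singular theta series}

In this section we prove Theorem \ref{thmB}. Fix $1\le k\le n-1$, and put $r=n-k$ and $m=r+1$. Number the coordinates of $F^m$ by $0,1,\dots,r$. Fix $g\in G_n(\A)$ and $\beta\in\A^\times$, and put $b=\diag(\beta,\delta_r)$.

\subsection{Exchange of roots}
For $0\le i\le r-1$, let $Z^{(i)}\subset\GL_m$ be the unipotent radical of the parabolic subgroup with ordered blocks
\[
\{1\},\dots,\{i\},\ \{0,i+1\},\ \{i+2\},\dots,\{r\}.
\]
Each of these groups has the character $\psi'(u)=\psi(u_{12}+\dots+u_{r-1,r})$. Put
\[
J_i=\int_{[Z^{(i)}]}\cN_m(g,ub)\psi'(u)\,du .
\]

\begin{lem}\label{lem:J0}
We have $J_0=\kappa_r\,\I_k\Theta_\beta(g)$.
\end{lem}

\begin{proof}
We first compute $J_{r-1}$. The group $Z^{(r-1)}$ is generated by $Z_r$ and the entries $u_{i0}$ with $1\le i<r$. Write $x=(x_0,x')$ with $x'\in V(F)^r$. As in Lemma \ref{lem:whittaker}, only injective $x'$ contribute, and $G_n(F)$ moves $x'$ to $x^0$. Then $x_0$ is an isotropic vector of $\langle e_1,\dots,e_{r-1}\rangle\oplus V_k$. The entries $u_{i0}$ move it, in a unique way, to a vector $y\in Y_k(F)$.

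Now repeat the computation of $\Omega$. The columns $1,\dots,r$ force $g\in U_k(\A)ha_kG_n(\oo)$ with $h\in H_k(\A)$, and they give the factor $\kappa_r$. At $g=ha_k$, column $0$ is integral exactly when $\beta h^{-1}y$ is integral and $u_{i0}\in b_i\beta^{-1}\oo$ for all $i$. Hence
\[
J_{r-1}=\kappa_r\prod_{i=1}^{r-1}\vol(b_i\beta^{-1}\oo)\cdot\I_k\Theta_\beta(g).
\]

It remains to show that $J_i=\vol(b_i\beta^{-1}\oo)J_{i-1}$ for $1\le i\le r-1$. Let $\mathsf u(c)$ and $\mathsf u'(c')$ be the root subgroups in positions $(i,0)$ and $(0,i+1)$. Put $Z=Z^{(i)}\cap Z^{(i-1)}$. Then $Z^{(i)}=Z\mathsf u$ and $Z^{(i-1)}=Z\mathsf u'$. Both root subgroups normalize $(Z,\psi')$. Their commutator lies in position $(i,i+1)$, where $\psi'$ takes the value $\psi(cc')$. Put
\[
\phi(p)=\int_{[Z]}\cN_m(g,upb)\psi'(u)\,du,\qquad
\widehat\phi(c)=\int_{F\backslash\A}\phi\big(\mathsf u'(c')\mathsf u(c)\big)\,dc' .
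\]
The function $\phi$ is left invariant under $\mathsf u(F)$ and $\mathsf u'(F)$. By the commutator relation, the numbers $\widehat\phi(c+\alpha)$ with $\alpha\in F$ are the Fourier coefficients of $c'\mapsto\phi(\mathsf u'(c')\mathsf u(c))$. Their sum is $\phi(\mathsf u(c))$, so $J_i=\int_\A\widehat\phi(c)\,dc$.

Also $\phi$ is right invariant under $\mathsf u'(\beta b_{i+1}^{-1}\oo)$. So $\widehat\phi$ is supported on $\partial^{-1}b_{i+1}\beta^{-1}\oo=b_i\beta^{-1}\oo$. By right invariance under $\mathsf u(b_i\beta^{-1}\oo)$, it is constant on this set, with value $\widehat\phi(0)=J_{i-1}$.
\end{proof}

\subsection{Fourier expansion}

\begin{proof}[Proof of Theorem \ref{thmB}]
The group $Z^{(0)}$ is the subgroup $u_{01}=0$ of $Z_m$. Hence
\[
J_0=\sum_{\alpha\in F^\times}W_m\big(g,\diag(\alpha\beta,\delta_r)\big)+\int_{[Z_m]}\cN_m(g,ub)\psi'(u)\,du .
\]
The terms with $\alpha\ne0$ are given by \eqref{eq:CS}, with $D=D_\alpha:=\operatorname{div}(\alpha\beta\partial^r)$.

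In the last integral, the vectors $x=(x_0,x')$ with $x_0=0$ contribute $W_r(g,\delta_r)=\kappa_r\I_k1(g)$. If $x_0\ne0$, it spans an isotropic line subbundle $\cL$ of the bundle $E$ defined by $g$, and $x'$ takes values in $\cL^\perp$. Column $0$ is integral exactly when $x_0$ defines a map from the line bundle of $\beta$ to $\cL$. Let $N(\beta,\cL)$ be the number of such nonzero maps.

The first row of $Z_m(F)$ permutes simply transitively the $x'$ with a given image in $\cL^\perp/\cL$. So the integral over this row unfolds to $\A^r$. Column $l$ can be integral only if its image in $\cL^\perp/\cL$ is. In that case it is integral for a set of $u_{0l}$ of volume $q^{\deg\cL}|b_l|^{-1}\Delta^{-1/2}$. The product of these volumes is $q^{r\deg\cL}\Delta^{-r^2/2}$. What remains is $W_r(\cdot,\delta_r)$ for $G_{n-1}$, evaluated at $\cL^\perp/\cL$. Using Lemmas \ref{lem:whittaker} and \ref{lem:J0}, we find
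\begin{align*}
\I_k(\Theta_\beta-1)(E)={}&\Delta^{r^2/2}\sum_{\alpha\in F^\times}q^{(k-1)\deg D_\alpha}\,T_{D_\alpha}\I_{k-1}1(E)\\
&+\Delta^{-r^2/2}\sum_{\cL\subset E}N(\beta,\cL)\,q^{r\deg\cL}\,\I'_{k-1}1(\cL^\perp/\cL).
\end{align*}

Substitute this into \eqref{eq:kernels}, with $\beta=t\partial^{1/2}$. In the first term, the sum over $\alpha$ unfolds the integral to a sum over $D$, with $t=\varpi^D\partial^{-r-1/2}$. The coefficient of $T_D\I_{k-1}1$ is
\[
c_k\,\Delta^{r^2/2+(r+1/2)(k-1/2)}\,\chi(\varpi^D\partial^{1/2-m})\,q^{-\deg D/2}.
\]
In the second term, for $\eta=\chi\nm^{k-1/2}$ we have
\[
\int_{[\Gm]}\eta(t)N(t\partial^{1/2},\cL)\,dt=\eta(\cL)\,\eta(\partial^{-1/2})L(0,\eta)=\Delta^{1/4}\Lambda(k-\tfrac12,\chi)\,\eta(\cL).
\]
The theorem now follows from \eqref{eq:constants}.
\end{proof}

\section{Singular relative Langlands duality}

We can now state the main result precisely.

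\begin{thm}\label{thm:main}
Let $k,m\ge2$ with $k+m=n+1$, and let $G$ be $\GSpin_{2n}$, $\SO_{2n}\times\Gm$ or $\GSO_{2n}$. Let $f$ be a normalized eigenform on $G$ with regular parameter. If $k\ge3$, assume that the components of $f$ have $L^2$-growth on $G_n$. Then $P_{X_k}(f)$ is defined, and
\[
P_{X_k}(f)=\Delta^{1/4}L_{X_m}(\varphi_f).
\]
\end{thm}

The proof compares $P_{X_k}$ with $P_{M_{k-1}}$, and then $P_{M_{k-1}}$ with $P_{M_{k-2}}$.

\subsection{The singular period}
For $n=3$, the next statement is the Shalika normalized form of the duality.

\begin{thm}\label{thm:ratio}
Let $2\le k\le n-1$. Let $f$ be an eigenform on $G_n$, with parameter $\varphi$, for which $P_{M_{k-1}}(f)$ is defined. For instance, $f$ may be any square-integrable eigenform. Then $P_{X_k}(f\boxtimes\chi)$ is defined. It vanishes unless $\varphi=\sigma\oplus[2k-3]$, in which case
\[
P_{X_k}(f\boxtimes\chi)=\Delta^{1/4}\,P_{M_{k-1}}(f)\,\frac{\Lambda(\frac12,\sigma\otimes\chi)}{\Lambda(1,\chi^2)} .
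\]
\end{thm}

\begin{proof}
Choose $T$ with $T(\varphi)\ne0$ and $T\theta_{M_{k-1}}\in\cS_f$. Fix a place $v$, and put
\[
R=\det\big(1-\chi(\varpi_v)q_v^{-s-1/2}A_v\big)\in\cH_{2n}[q^{-s}].
\]
The polynomial $R(\varphi)$ is nonzero. By \eqref{eq:EisHecke}, $R$ kills the Eisenstein term of Theorem \ref{thmB}. So $RT$ regularizes the period, and
\[
P_{X_k}(f\boxtimes\chi)=P_{M_{k-1}}(f)\,\chi(\partial^{1/2-m})\sum_{D\ge0}\chi(\varpi^D)q^{-\deg D/2}T_D(\varphi).
\]
By Corollary \ref{cor:defined} this vanishes unless $\varphi=\sigma\oplus[2k-3]$. In that case the sum is $L(\frac12,\sigma\otimes\chi)/L(1,\chi^2)$, by \eqref{eq:TD}. Since $\dim\sigma=2m+1$ and $\det\sigma=\one$, this is the stated formula.
\end{proof}

\subsection{The smooth periods}

\begin{thm}\label{thm:smooth}
Let $1\le k\le n-1$. Let $f$ be an eigenform on $G_n$ with parameter $\varphi=\sigma\oplus[2k-1]$, where $\sigma$ contains none of $\one$, $\nm^{k-1}$, $\nm^k$. If $k\ge2$, assume that $f$ has $L^2$-growth. Then
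\[
P_{M_k}(f)=\epsilon_k\,\Lambda(k,\sigma)\,P_{M_{k-1}}(f),
\]
where $\epsilon_1=2$ and $\epsilon_k=1$ for $k\ge2$.
\end{thm}

Both periods are defined, by Corollary \ref{cor:defined}. The proof uses the Eisenstein series
\[
\mathsf E(h,z)=\sum_{\cL}q^{z\deg\cL}\qquad(h\in[H_k]),
\]
where $\cL$ runs over the isotropic line subbundles of the rank $2k+1$ bundle $h$. We recall its standard properties \cite{Ha}, \cite[IV.1]{MW}. It is rational in $q^{-z}$. With $z^*=2k-1-z$, the quotient $\mathsf E(h,z)/\mathsf E(h,z^*)$ does not depend on $h$. By the Gindikin--Karpelevich formula, the coefficients of its constant term along the Borel subgroup are
\[
\frac{\xi(z-i)}{\xi(z)}\quad(0\le i\le k-1),\qquad
\frac{\xi(z-i)\,\xi(2z-2k+1)}{\xi(z)\,\xi(2z-2k+2)}\quad(k-1\le i\le2k-2).
\]
The first coefficient is $1$, and all the others vanish at $z=0$. The series has cuspidal support on the Borel subgroup, so this constant term determines it and its poles. Hence $\mathsf E(h,0)=1$. Moreover there is $\Pi(z)\in\C[q^{-z}]$, nonzero at $z=0$, such that $\Pi(z)\mathsf E(h,z)\in\C[q^{\pm z}]$ for every $h$.

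\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $r=n-k$ and $\cE(z)=c_k\I_k\mathsf E(\cdot,z)$, so that $\cE(0)=\theta_{M_k}$. Grouping isotropic vectors by the lines they span gives
\[
\theta_{X_k}(\nm^{z-k+1/2})=\Delta^{z/2}\zeta(z)\,\cE(z).
\]
So Theorem \ref{thmB} gives $\cE=\cE_1+\cE_2$, as Laurent series in $q^{-z}$, where
\begin{align*}
\cE_1(z)&=\Delta^{rz-(2r+1)(2k-1)/4}\,\zeta(z)^{-1}\sum_{D\ge0}q^{-(z+1-k)\deg D}\,T_D\theta_{M_{k-1}},\\
\cE_2(z)&=\Delta^{3/4-n}\Eis\big(\nm^{z+1-k},\theta'_{M_{k-1}}\big).
\end{align*}
By \eqref{eq:TD}, the operator applied to $\theta_{M_{k-1}}$ in $\cE_1$ takes at $\varphi$ the value
\begin{equation}\label{eq:Psi}
\Psi(z)=\Delta^{rz-(2r+1)(2k-1)/4}\,L(z+1-k,\sigma)\,\frac{\zeta(z+2-2k)}{\zeta(2z+2-2k)} .
\end{equation}
We have $\dim\sigma=2r+1$, and $\sigma$ contains neither $\nm^{k-1}$ nor $\nm^k$. So this rational function is regular at $0$, with
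\[
\Psi(0)=\epsilon_k\Lambda(1-k,\sigma)=\epsilon_k\Lambda(k,\sigma).
\]
We must justify pairing with $f$ and then setting $z=0$.

\emph{Step 1: the operators.} The parameter $\varphi$ does not contain $\nm^k$. By Lemma \ref{lem:separate}(c) there is $R(z)\in\cH_{2n}[q^{\pm z}]$, with $R(2k-1)(\varphi)=1$, which vanishes on all representations containing $\nm^{z+1-k}\oplus\nm^{k-1-z}$. By \eqref{eq:EisHecke} and Lemma \ref{lem:separate}(a), we have $R\,\cE_2=0$.

The parameter does not contain $\one\oplus\one$ either. If $k=1$, the same argument gives $T(z)$ with $T(0)(\varphi)=1$ and $T\cE_2=0$. If $k\ge2$, let $T(z)=T$ be a constant operator, with $T(\varphi)=1$, which vanishes on all representations containing $\one\oplus\one$. In both cases the coefficients of $T(z)\theta_{M_{k-1}}$ lie in $\cS_f$, by Proposition \ref{prop:growth} and \eqref{eq:inS}.

\emph{Step 2: a bound on degrees.} Each value of $\Pi(z)\cE(z)$ is a Laurent polynomial in $q^{-z}$. The degrees occurring in $R\Pi\cE=R\Pi\cE_1$ are bounded below, uniformly on $[G_n]$. By the functional equation, $R(z^*)\Pi(z)\cE(z)$ is a fixed rational function times $(R\Pi\cE)(z^*)$. So its degrees are uniformly bounded above. Thus, for some $d_0$,
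\[
\mathcal B(z):=T(z)R(z^*)\Pi(z)\cE(z)=\sum_{d\le d_0}B_d\,q^{-dz},
\]
where the $B_d$ are functions on $[G_n]$ and the sum is finite at each point.

\emph{Step 3: integrability.} We claim that $\sum_{d\le d_0}|B_d|\in\cS_f$. The series $\cE_1$ contributes to only finitely many $d\le d_0$, and its contributions lie in $\cS_f$ by Step 1. The series $\cE_2$ contributes nothing if $k=1$. If $k\ge2$, then by \eqref{eq:EisHecke} it contributes finitely many series
\[
q^{iz}\sum_{\cL\subset E}q^{(z+r)\deg\cL}\,(T_i\theta'_{M_{k-1}})(\cL^\perp/\cL),\qquad i\in\mathbf Z,
\]
where each $T_i$ vanishes on all representations containing $\one\oplus\one$. The condition $d\le d_0$ bounds $\deg\cL$ below. So the claim follows from Lemma \ref{lem:Eisbound} and \eqref{eq:inS}.

\emph{Step 4: specialization.} By Step 3, the series $B(z)=\sum_{d\le d_0}\langle B_d,f\rangle q^{-dz}$ converges absolutely and is continuous for $\operatorname{Re}z\le0$. Moreover
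\[
B(0)=\langle\mathcal B(0),f\rangle=\Pi(0)P_{M_k}(f).
\]
On the other hand, $R(z)\mathcal B(z)=R(z)T(z)R(z^*)\Pi(z)\cE_1(z)$ has only finitely many nonzero coefficients. Pair them with $f$, and cancel the nonzero Laurent polynomial $R(z)(\varphi)$. This gives
\[
B(z)=T(z)(\varphi)\,R(z^*)(\varphi)\,\Pi(z)\,\Psi(z)\,P_{M_{k-1}}(f)
\]
for $\operatorname{Re}z<0$ outside a discrete set. Now let $z\to0$.
\end{proof}

\subsection{The duality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{sec:similitude} and Definition \ref{def:spectral}, it suffices to treat one component $f\boxtimes\chi$, with parameter $(\varphi,\chi)$. Put $j=k-1$. If $\varphi$ does not contain $[2j-1]$, both sides vanish by Corollary \ref{cor:defined} and Theorem \ref{thm:ratio}.

Let $\varphi=\sigma\oplus[2j-1]$. For $j\ge2$ the group $H_{j-1}$ has Tamagawa number $2$, so
\[
\vol[H_{j-1}]=2\,\Delta^{\dim H_{j-1}/2}\prod_{i=1}^{j-1}\zeta(2i).
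\]
Thus, for every $j\ge1$, the normalization says that $\epsilon_jP_{M_{j-1}}(f)=2\prod_{i=1}^{j-1}\xi(2i)$. Theorem \ref{thm:smooth} gives
\[
P_{M_j}(f)=2\,\Lambda(j,\sigma)\prod_{i=1}^{j-1}\xi(2i).
\]
Substituting this in Theorem \ref{thm:ratio} gives $\Delta^{1/4}$ times \eqref{eq:spectral}.
\end{proof}

\begin{cor}\label{cor:weak}
The identity of Theorem \ref{thm:main} holds for every Whittaker normalized tempered cusp form. Hence $(G,X_k)$ and $(\check G,X_m)$ are weakly numerically dual, with discrepancy $1$ in both directions.
\end{cor}

\begin{proof}
Let $f\boxtimes\chi$ be a component, with parameter $(\varphi,\chi)$. As $\varphi$ is tempered, it does not contain $\nm$. For $k\ge3$ the hypotheses of Theorem \ref{thm:main} therefore hold trivially.

For $k=2$ we must show that $\one$ occurs at most once in $\varphi$. Pair the finitely supported function $f$ with the series $\cE(z)$ for $H_1$. The term $\cE_2$ contributes zero by cuspidality. As in \eqref{eq:Psi}, the result is a power of $\Delta$ times $L(z,\varphi)/\zeta(2z)$. It is regular at $z=0$, so $L(z,\varphi)$ has at most a simple pole there. By Deligne's purity theorem, the order of this pole is the multiplicity of $\one$.

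The second direction is the same statement for $\check G$, with $k$ and $m$ exchanged.
\end{proof}

\subsection{Nonvanishing}

\begin{example}\label{example}
Let $\Sigma$ have genus $2$, in characteristic $>5$. The group $\mathrm{SL}_2(\mathbf F_5)$ has two generators and order prime to $q$. So, after enlarging $\mathbf F_q$, it is the Galois group of an \'etale cover of $\Sigma$. Let $\rho$ be the symmetric cube of one of its two-dimensional irreducible representations. Then $\rho$ is irreducible, and $\wedge^2\rho=\sigma\oplus\one$ with $\sigma$ irreducible of dimension $5$. By \cite{LL}, $\rho$ is the parameter of a Whittaker normalized tempered cusp form on $\mathrm{PGL}_4$. We pull this form back to $\SO_6$ and to $\GSpin_6$.
\end{example}

\begin{prop}\label{prop:nonzero}
On this curve, for every $k,m\ge2$, there is a form on $\SO_{2n}\times\Gm$ which satisfies the hypotheses of Theorem \ref{thm:main} and has nonzero period.
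\end{prop}

\begin{proof}
Induce the form of Example \ref{example} from $\Gm^{m-2}\times\SO_6$ to $G_{m+1}$, using unitary characters in general position. The resulting Eisenstein series $f_0$ is generic, and we Whittaker normalize it. Its parameter is $\sigma_0\oplus\one$, where $\sigma_0$ is tempered and does not contain $\one$. So $P_{M_1}(f_0)=2\Lambda(1,\sigma_0)\ne0$. This settles the case $k=2$.

Let $j=k-1\ge2$. Choose $S\in\cH_{2m+1}$, with $S(\sigma_0)=1$, which vanishes on all representations containing $\one$, $\nm^{j-1}$ or $\nm^j$. Pairing with $f_0$ and using \eqref{eq:rallis} shows that $\cW_{m+1}(S)\ne0$. Applying \eqref{eq:tower} to $E=E_+\oplus E'\oplus E_+^\vee$ gives $\cW_n(S)\ne0$.

By Proposition \ref{prop:growth}(a), this function is $O(q^{\varrho(E)-\mu_1})$, so it lies in $L^2$. It therefore pairs nontrivially with some eigenform $f$ in the spectral decomposition. Then $P_{M_j}(f)\ne0$, and the parameter of $f$ is $\sigma_1\oplus[2j-1]$ with $S(\sigma_1)\neq0$. So the parameter is regular. By Theorem \ref{thm:smooth} we have $P_{M_{j-1}}(f)\ne0$, so $f$ can be normalized. Its singular period is nonzero by Theorem \ref{thm:ratio}.
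\end{proof}

\subsection{Remarks on the case $n=3$ and on discrepancies}\label{sec:discrepancy}

Let $n=3$ and $k=m=2$. Our automorphic periods are then the two integrals evaluated in \cite[\S6]{CCG}. The answers differ in two respects.

\subsubsection{The discrepancy}
The proofs of \cite[Lemmas 6.2 and 6.12]{CCG} make the substitution $h_{\partial^{1/2}}h\mapsto h$. On the cone this is scaling by $\partial^{1/2}$, which multiplies the measure by $|\partial^{1/2}|^3=\Delta^{-3/2}$. That Jacobian is omitted there. Restoring it multiplies both periods by $\Delta^{3/2}$, and changes the discrepancy from $-5$ to $1$.

Theorem \ref{thm:smooth} gives a check on our constants, since it also comes from Theorem \ref{thmB}. It has no discrepancy, as expected for smooth spaces. For $n=2$ it recovers the familiar formula $\int f^2=2\Delta^{3/2}L(1,\mathrm{Ad})$ for a Whittaker normalized cusp form on $\mathrm{PGL}_2$.

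\subsubsection{The sum over square roots}
The formula of \cite[Theorem 6.10]{CCG} is a sum over \emph{all} square roots of the central character. In \eqref{eq:gspin}, by Theorem \ref{thm:ratio}, a square root $\chi$ contributes only if it occurs in $\mathrm{std}\circ\varphi_f$. The difference arises in \cite[Proposition 5.14]{CCG}, where one global constant is used for all square roots. That constant is a twisted Shalika period. It depends on the twist, and it can vanish.

No change of discrepancy reconciles the two formulas. Let $f$ be the form of Example \ref{example} on $\GSpin_6$. Only the component with $\chi=\one$ contributes, and Theorem \ref{thm:main} gives
\[
\Delta^{-3s/2}P_{X_2}(f|\nu|^s)=\Lambda(1,\sigma)\,\frac{L(s+\frac12,\sigma)}{\zeta(2s+1)} .
\]
This tends to $\Lambda(1,\sigma)\ne0$ as $s\to+\infty$. According to \cite{CCG}, the left side would be a constant multiple of
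\[
\sum_{\varepsilon^2=\one}\varepsilon(\partial^{1/2})\,\frac{L(s+\frac12,\sigma\otimes\varepsilon)}{\zeta(2s+1)} .
\]
This tends to $\sum_\varepsilon\varepsilon(\partial^{1/2})$. In genus $2$ the divisor of $\partial^{1/2}$ has degree $1$, so the terms for $\varepsilon$ and $\varepsilon\cdot(-1)^{\deg}$ cancel, and the limit is $0$. Thus the $\GSpin_6$-space $X_2$ is dual to the $\GSO_6$-variety $X_2$, and not to its quotient by $\mu_2$.

\begin{thebibliography}{GPSR}

\bibitem[BFG]{BFG} D. Bump, S. Friedberg, D. Ginzburg, \emph{Whittaker-orthogonal models, functoriality, and the Rankin--Selberg method}, Invent. Math. 109 (1992).

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[CCG]{CCG} A. Cauchi, E. Y. Chen, A. Gutierrez Terradillos, \emph{Relative Langlands duality of the Bump--Friedberg--Ginzburg $\mathrm{GSO}_6$-integral}, arXiv:2608.30576.

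\bibitem[CS]{CS} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compositio Math. 41 (1980).

\bibitem[CV]{CV} E. Y. Chen, A. Venkatesh, \emph{Some singular examples of relative Langlands duality}, arXiv:2405.18212.

\bibitem[FGKV]{FGKV} E. Frenkel, D. Gaitsgory, D. Kazhdan, K. Vilonen, \emph{Geometric realization of Whittaker functions and the Langlands conjecture}, J. Amer. Math. Soc. 11 (1998).

\bibitem[GPSR]{GPSR} D. Ginzburg, I. Piatetski-Shapiro, S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997).

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis, D. Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. reine angew. Math. 487 (1997).

\bibitem[GW]{GW} W. T. Gan, B. Wang Peng Jun, \emph{Generalised Whittaker models as instances of relative Langlands duality II: Plancherel density and global periods}, arXiv:2401.06624.

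\bibitem[Ha]{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[HK]{HK} J. Haan, S. Kwon, \emph{Special periods and some non-tempered cases of the Gan--Gross--Prasad conjecture}, arXiv:2605.04389.

\bibitem[KR]{KR} S. Kudla, S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).

\bibitem[LaLy]{LaLy} V. Lafforgue, S. Lysenko, \emph{Compatibility of the theta correspondence with the Whittaker functors}, arXiv:0902.0051.

\bibitem[Li]{Li} S. Li, \emph{Bump--Friedberg type periods beyond the cuspidal spectrum}, arXiv:2607.10289.

\bibitem[LL]{LL} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[LX]{LX} W. Lu, G. Xi, \emph{Periods detecting Eisenstein series and sums of $L$-values I}, arXiv:2510.12446.

\bibitem[Ly]{Ly} S. Lysenko, \emph{Geometric theta-lifting for the dual pair $\SO_{2m},\Sp_{2n}$}, arXiv:math/0701170.

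\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[MW]{MW} C. M{\oe}glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[MWZ]{MWZ} Z. Mao, C. Wan, L. Zhang, \emph{BZSV duality for some strongly tempered spherical varieties}, arXiv:2310.17837.

\bibitem[Ra1]{Ra} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982).

\bibitem[Ra2]{Ra2} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).

\bibitem[VL]{VL} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Za]{Za} D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

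\end{thebibliography}

\end{document}
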